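# The sharp sampling condition for efficient drift estimation in Lévy-driven Ornstein–Uhlenbeck processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the mean reversion parameter of an Ornstein–Uhlenbeck process driven by a Lévy process with Gaussian variance $\sigma^2>0$ and unknown jumps. The process is observed up to time $T_n\to\infty$ on a grid of mesh $\Delta_n\to0$. When the whole triplet is unknown, we construct an estimator that is asymptotically equivalent to the time-continuous maximum likelihood estimator with unknown linear drift. It needs no condition on moments, jump activity, symmetry or the speed of sampling. If the linear drift vanishes and the jumps smaller than $r$ are symmetric, the smaller variance of the model with known triplet can be attained whenever $\limsup\sigma^2\Delta_n\log T_n<\pi^2r^2/4$. The constant $\pi^2/4$ is sharp: beyond it, large jumps can imitate a drift and no estimator attains that variance.

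## 1. Introduction

Let $L$ be a Lévy process with respect to a filtration $(\mathcal F_t)$, with Lévy–Khintchine triplet $(b,\sigma^2,\mu)$ and $\sigma>0$. Consider
$$dX_t=-aX_t\,dt+dL_t,\qquad a>0,$$
where $X_0$ is $\mathcal F_0$-measurable and its law does not depend on the parameters. We wish to estimate $a$ from observations at deterministic times $0=t_0<\dots<t_n=T_n$. We assume that $T_n\to\infty$ and $\Delta_n=\max_i(t_{i+1}-t_i)\to0$.

Mai [11, Theorem 4.6] proved that a jump-filtered likelihood estimator is asymptotically normal with the efficient variance $\sigma^2/E[X_\infty^2]$, where $X_\infty$ has the invariant law. He assumes second moments, $b=0$, symmetry of the small jumps, a Blumenthal–Getoor index below two and $n\Delta_n=O(T_n)$. He also needs $T_n\Delta_n^{(1-2\beta)\wedge1/2}\to0$ for some $\beta\in(0,1/2)$.

Later work weakened the sampling condition and allowed nonlinear coefficients. Gloter, Loukianova and Mai [5] treat summable jumps and need at best $n\Delta_n^{3-\varepsilon}\to0$. Amorino and Gloter [1] need no rate for $\Delta_n$, but their contrast is computed from the transition law and hence from the Lévy measure. They also assume all moments and a Lévy density bounded by $C|x|^{-1-\alpha}$ with $\alpha<2$. Their explicit approximations again require polynomial rates. For heavy tails, Gushchin, Pavlyukevich and Ritsch [7] prove efficiency of the maximum likelihood estimator from a continuous record under regular variation. Masuda [12] studies a least absolute deviation estimator for symmetric noise. Recent work includes convergence rates in high dimension [4] and debiasing under jumps of infinite variation [3].

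It is natural to expect that $\Delta_n\to0$ alone suffices for efficiency when the jumps are unknown. We show that the answer depends on what is known about the location of the noise.

* If nothing is known, the expectation is correct for every Lévy process with $\sigma>0$ and every grid (Theorem 3.1). With second moments the efficient variance is $\sigma^2/\operatorname{Var}X_\infty$. If $L$ is centred or has infinite variance, nothing is lost compared with a continuous record and a known triplet.
* Suppose, as in [11], that there is no linear drift and the jumps in $(-r,r)$ are symmetric. Then the conclusion of [11] can be reached on every grid with
$$\limsup\sigma^2\Delta_n\log T_n<\pi^2r^2/4,$$
without any condition on moments or activity (Theorem 4.3). The horizon may therefore be exponentially large in $1/\Delta_n$.
* In the same model the expectation is false. On equidistant grids with $\liminf\sigma^2\Delta_n\log T_n>\pi^2r^2/4$, no estimator has asymptotic variance $\sigma^2/E[X_\infty^2]$ throughout the model (Theorem 5.1).

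We do not treat the boundary case between the last two statements.

Several of our tools have precedents. Smooth jump filters with threshold exponent below $1/3$ appear in [1]. Centring the regressor to remove the location of the innovations is familiar in autoregression [9]. The comparison of $\int X^2dt$ with the quadratic variation is used in [7]. Estimation of Lévy triplets from the empirical characteristic function is studied in [6, 13], and information bounds in [15]. Our kernel is a multiplier in the sense of Beurling and Malliavin [2], built through the Hilbert transform as is done in control theory (see [10]). Category arguments like the one in Section 5 are known from work of Pfanzagl.

Section 2 establishes the time-continuous benchmarks. Section 3 treats an unknown triplet and Section 4 treats symmetric small jumps. Section 5 proves that the threshold is sharp.

## 2. Maximum likelihood estimation

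Write $\sigma W$ for the Gaussian part of $L$, and define $\Psi$ by $Ee^{\mathrm iuL_t}=e^{t\Psi(u)}$. The drift $b$ refers to the truncation $\mathbf 1_{\{|x|\le1\}}$. Constants denoted by $C$ or $c$ may change from line to line and may depend on $a$ and the triplet. Put
$$\bar X_T=\frac1T\int_0^TX_t\,dt,\quad S_T=\int_0^TX_t^2\,dt,\quad S_T^\circ=S_T-T\bar X_T^2,\quad \Gamma_T=[L]_T\ge\sigma^2T.$$

By Girsanov's theorem (see [14]), the log-likelihood ratio of a continuous record at $(a+h,b+hz)$ against $(a,b)$ is
$$-\frac h\sigma\int_0^T(X_t-z)\,dW_t-\frac{h^2}{2\sigma^2}\int_0^T(X_t-z)^2dt.\tag{2.1}$$
The maximum likelihood estimators of $a$ for known and for unknown $b$ therefore satisfy, respectively,
$$\hat a_T=a-\frac{\sigma\int_0^TX_t\,dW_t}{S_T},\qquad \hat a_T^\circ=a-\frac{\sigma\int_0^TX_t\,dW_t-\sigma\bar X_TW_T}{S^\circ_T}.$$

**Theorem 2.1.** *Let $T\to\infty$.*

(i) *We have $S_T=O_p(\Gamma_T)$ and $2aS_T^\circ/\Gamma_T\overset p\to1$. Both $S_T^{1/2}(\hat a_T-a)$ and $(S^\circ_T)^{1/2}(\hat a^\circ_T-a)$ converge in law to $N(0,\sigma^2)$.*

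(ii) *If $EL_1^2<\infty$, then $S_T/T\overset p\to E[X_\infty^2]$ and $S_T^\circ/T\overset p\to\operatorname{Var}X_\infty$. For each $z$, the family with parameters $(a+hT^{-1/2},b+hzT^{-1/2})$, $h\in\mathbb R$, is locally asymptotically normal with information $E[(X_\infty-z)^2]/\sigma^2$.*

(iii) *If $EL_1^2=\infty$ or $EL_1=0$, then $S_T^\circ/S_T\overset p\to1$ and $S_T^{1/2}(\hat a_T-\hat a_T^\circ)\overset p\to0$.*

We will use Hájek's convolution theorem [8] in the following form. Suppose that a family indexed by $h\in\mathbb R$ is locally asymptotically normal with information $I>0$. If $\sqrt T(\tilde a-a)-h$ has the same limit law $Q$ under every $h$, then $Q=N(0,I^{-1})*Q'$ for some law $Q'$. Taking $z=0$ and $z=EX_\infty$ in (ii) shows that $\hat a_T$ and $\hat a_T^\circ$ are efficient in their respective models.

To dispense with moments we split off the few largest jumps. Fix $K\ge1$, let $T\ge1$, and set
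$$R=\inf\{y\ge1:T\mu(|x|>y)\le K\},\qquad V=T\Big(1+\int_{|x|\le R}x^2\mu(dx)\Big).$$
Let $J_1,J_2,\dots$ be the jumps of $L$ on $[0,T]$ of modulus above $R$, occurring at times $\tau_1<\tau_2<\cdots$. Their number is Poisson with mean at most $K$. Removing them leaves $L'_t=b't+M'_t$, where $M'$ is a martingale and $b'^2+E[M_1'^2]\le CV/T$.

On $[0,T]$ we then have $X=\sum_{k\ge-1}A_kY^k$, where
$$A_{-1}=\sqrt V,\qquad Y^{-1}_t=V^{-1/2}\int_0^te^{-a(t-s)}dL'_s,$$
and, with $J_0=X_0$ and $\tau_0=0$,
$$A_k=J_k,\qquad Y_t^k=e^{-a(t-\tau_k)}\mathbf 1_{\{t\ge\tau_k\}}\qquad(k\ge0).$$
Put $\Lambda=\sum_kA_k^2$ and $\omega(t)=T^{-1}+e^{-2at}$. Direct calculation gives, with constants depending on $K$,
$$\sum_kE(Y_t^k)^2\le C\omega(t),\qquad\sum_kE(Y_t^k-Y_s^k)^2\le C(t-s)\omega(s)\quad(0\le t-s\le1).\tag{2.2}$$
If $\Phi$ is a seminorm, possibly random, then
$$\Phi(X)^2\le\Lambda\sum_k\Phi(Y^k)^2.\tag{2.3}$$
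This also applies to moduli of stochastic integrals. Indeed, for $k\ge 0$ the factor $A_k$ is $\mathcal F_{\tau_k}$-measurable and $Y^k$ vanishes before $\tau_k$.

**Lemma 2.2.** *We have $\limsup_TP(\Lambda>C\Gamma_T)\le4/K$. Hence an $O_p$ or $o_p$ bound in terms of a positive power of $\Lambda$, valid for every $K$, remains valid with $\Gamma_T$ in place of $\Lambda$.*

*Proof.* Since $X_0^2+\sum_{k\ge1}J_k^2\le C\Gamma_T$ with probability tending to one, it suffices to bound $V$. If $R=1$, then $V\le CT\le C\Gamma_T$.

If $R>1$, then $T\mu(|x|\ge R)\ge K$. The sum $\sum_{s\le T}\big((L_s-L_{s-})^2\wedge R^2\big)$ then has mean $q\ge KR^2$ and variance at most $R^2q$. So it is at least $q/2$ with probability at least $1-4/K$. On that event $V\le T+q\le C\Gamma_T$. ∎

*Proof of Theorem 2.1.* By (2.2) and (2.3), $S_T=O_p(\Lambda)$, and both $X_T^2$ and $\bar X_T^2$ are $O_p(\Lambda/T)$. The equation for $X$ gives
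$$aT\bar X_T=L_T+X_0-X_T=b'T+O_p(\Lambda^{1/2}).\tag{2.4}$$
By Itô's formula,
$$2aS_T=\Gamma_T+X_0^2-X_T^2+2b'T\bar X_T+2\int_0^TX_{t-}dM'_t+2\sum_{k\ge1}J_kX_{\tau_k-}.$$
The stochastic integral is $O_p(\Lambda T^{-1/2})$ by (2.3) and Itô's isometry. The compensation formula gives $E\sum_{k\ge1}\sum_j(Y^j_{\tau_k-})^2\le C/T$, so the last sum has the same order. Using (2.4) we obtain
$$2aS_T^\circ=\Gamma_T+X_0^2+O_p(\Lambda T^{-1/2}).$$
Lemma 2.2 yields the first two claims of (i).

Next let $Z_t=X_t-\sigma\int_0^te^{-a(t-s)}dW_s$. Then $\bar X_T-\bar Z_T=O_p(T^{-1/2})$. The variables $\bar Z_T$ and $\Gamma_T$ are functions of $(X_0,L-\sigma W)$. We may add this pair to $\mathcal F_0$ without affecting the Brownian property of $W$. The integrands
$$\frac{X_t-\bar Z_T}{(\Gamma_T/2a)^{1/2}}\qquad\text{and}\qquad\frac{X_t}{(\Gamma_T/2a+T\bar Z_T^2)^{1/2}}$$
are then adapted, and their squared $L^2[0,T]$ norms tend to one in probability. The martingale central limit theorem completes the proof of (i).

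If $EL_1^2<\infty$, then $\Gamma_T/T\to\operatorname{Var}L_1=2a\operatorname{Var}X_\infty$. By (2.4), $\bar X_T\overset p\to EL_1/a=EX_\infty$. Together with (2.1), this proves (ii).

For (iii) it suffices to show $T\bar X_T^2=o_p(\Gamma_T)$. For centred $L$ of finite variance this has just been shown. If $EL_1^2=\infty$, then $R\to\infty$ and $V/T\to\infty$. For each $y>1$,
$$|b'|\le C_y+\mu(|x|>y)^{1/2}(V/T)^{1/2}.$$
Thus $Tb'^2=o(V)$, and the claim follows from (2.4) and Lemma 2.2. ∎

## 3. Discrete observations: Unknown triplet

### 3.1. Estimator and observation scheme

We only assume $T_n\to\infty$ and $\Delta_n\to0$, and we often drop the index $n$. Write $X_i=X_{t_i}$, $\delta_i=t_{i+1}-t_i$ and $\Delta_iW=W_{t_{i+1}}-W_{t_i}$. Sums run over $0\le i<n$. Define
$$m_n=\frac1T\sum_i\delta_iX_i,\qquad\hat S_n=\sum_i\delta_iX_i^2,\qquad\hat S_n^\circ=\hat S_n-Tm_n^2.$$
For a candidate value $\theta$, the residuals are $\xi_i(\theta)=X_{i+1}-e^{-\theta\delta_i}X_i$. At the true value they are the independent innovations
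$$\xi_i=\xi_i(a)=\int_{t_i}^{t_{i+1}}e^{-a(t_{i+1}-s)}dL_s.$$

Fix an odd $\psi\in C^\infty(\mathbb R)$ supported in $[-3,3]$, with $|\psi'|\le1$ and $\psi(x)=x$ on $[-1,1]$. Put $\psi_v(x)=v\psi(x/v)$. For $v=\Delta_n^\beta$ with $\beta\in(0,1/3)$, let
$$G_n(\theta)=\sum_i(X_i-m_n)\psi_v(\xi_i(\theta)),\qquad Q_n(\theta)=\sum_i\delta_i|X_i(X_i-m_n)|\mathbf 1_{\{|\xi_i(\theta)|>v\}}.$$
Call $\theta\in[0,\Delta_n^{-1/2}]$ *admissible* if $Q_n(\theta)\le\hat S_n^\circ/8$, that is, if the filter leaves most of the sample untouched. Let $\bar a_n^\circ$ be the admissible zero of $G_n$ if there is exactly one, and set $\bar a_n^\circ=0$ otherwise.

### 3.2. Asymptotic normality and efficiency

**Theorem 3.1.** *For every $a>0$, every Lévy process with $\sigma>0$ and every grid with $T_n\to\infty$ and $\Delta_n\to0$,*
$$S_{T_n}^{1/2}(\bar a_n^\circ-\hat a^\circ_{T_n})\overset p\to0\qquad\text{and}\qquad(\hat S_n^\circ)^{1/2}(\bar a_n^\circ-a)\overset{\mathcal D}\to N(0,\sigma^2).$$
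*If $EL_1^2<\infty$, then $\sqrt{T_n}(\bar a_n^\circ-a)\overset{\mathcal D}\to N(0,\sigma^2/\operatorname{Var}X_\infty)$, and $\bar a_n^\circ$ is efficient for unknown $b$. If $EL_1=0$ or $EL_1^2=\infty$, then also $S_{T_n}^{1/2}(\bar a_n^\circ-\hat a_{T_n})\overset p\to0$.*

**Remark 3.2.** Suppose the tail of $\mu$ is regularly varying with index in $(-2,0)$. Then $\bar a_n^\circ$ inherits the mixed normal limit that is shown in [7] to be efficient for a continuous record. In general, the theorem does not even require an invariant law.

### 3.3. Proofs

#### 3.3.1. Filtering a single innovation

**Lemma 3.3.** *Let $n$ be large. For all $v\in(0,1]$,*
$$E[\xi_i^2\wedge v^2]\le C\delta_i.\tag{3.1}$$
*If $v\to0$ and $\Delta/v^2\to0$, there are numbers $\gamma_v$ such that, uniformly in $i$,*
$$|E\psi_v(\xi_i)-\delta_i\gamma_v|\le C\delta_i^2v^{-3},\qquad E(\psi_v(\xi_i)-\sigma\Delta_iW)^2=o(\delta_i).\tag{3.2}$$

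*Proof.* The innovation $\xi_i$ has the law of $Z_{\delta_i}$, where now $Z_t=\int_0^te^{-as}dL_s$. Let $\mathcal A$ be the generator of $L$, and put $\mathcal A_sf(x)=\mathcal A[f(x+e^{-as}\,\cdot)](0)$. Then $\|\mathcal A_sf\|_{C^k}\le C\|f\|_{C^{k+2}}$, and
$$Ef(Z_\delta)-f(0)=\int_0^\delta E\mathcal A_sf(Z_s)\,ds.$$
The choice $f(x)=2v^2x^2/(v^2+x^2)$ gives (3.1).

Now let $f$ be supported in $[-1,1]$. Applying the same identity to $\mathcal A_sf$ gives $|E\mathcal A_sf(Z_s)-\mathcal A_sf(0)|\le Cs\|f\|_{C^4}$. Moreover, $|\mathcal A_sf(0)-\mathcal Af(0)|\le Cs\|f\|_{C^3}$. Hence
$$|Ef(Z_\delta)-f(0)-\delta\mathcal Af(0)|\le C\delta^2\|f\|_{C^4}.$$
Taking $f=\psi_v$ proves the first part of (3.2). Taking $f=\psi_v^2$ gives
$$E\psi_v(\xi_i)^2=\delta_i\Big(\sigma^2+\int\psi_v^2\,d\mu+O(\Delta/v^2)\Big)=\delta_i(\sigma^2+o(1)).$$
Finally, Gaussian integration by parts and (3.1) give
$$E[\psi_v(\xi_i)\Delta_iW]=\sigma E\psi_v'(\xi_i)\int_0^{\delta_i}e^{-as}ds=\delta_i(\sigma+o(1)).$$
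The second part of (3.2) follows by expanding the square. ∎

#### 3.3.2. Weighted sums

Write $\Gamma=\Gamma_{T_n}$, and let $\lfloor t\rfloor$ be the last grid point not exceeding $t$.

**Lemma 3.4.** *Let $\eta_n>0$ be deterministic.*

(i) *Both $\int_0^T(X_t-X_{\lfloor t\rfloor})^2dt$ and $\big(\int_0^T(X_t-X_{\lfloor t\rfloor})dW_t\big)^2$ are $O_p(\Delta\Gamma)$.*

(ii) *Let $\zeta_i$ be centred, $\mathcal F_{t_{i+1}}$-measurable and independent of $\mathcal F_{t_i}$, with $E\zeta_i^2\le\eta_n^2\delta_i$. Then $\sum_i(X_i-m_n)\zeta_i=O_p(\eta_n\Gamma^{1/2})$.*

(iii) *If $\rho_i$ are deterministic with $|\rho_i|\le\eta_n$, then $\sum_i\delta_i\rho_i(X_i-m_n)=O_p(\eta_n\Gamma^{1/2})$.*

(iv) *We have $\sum_i\delta_iX_i^2\mathbf 1_{\{|\xi_i|>v/2\}}=O_p(\Gamma\Delta/v^2)$.*

*Proof.* We use (2.2), (2.3), Lemma 2.2 and the bound $\sum_i\delta_i\omega(t_i)\le C$.

Part (i) follows at once with Itô's isometry. It implies $m_n=O_p((\Gamma/T)^{1/2})$. For (ii), note that $\sum_kE(\sum_iY^k_{t_i}\zeta_i)^2\le C\eta_n^2$ and $\sum_i\zeta_i=O_p(\eta_n\sqrt T)$. For (iv), use (3.1) and the independence of $\xi_i$ and $\mathcal F_{t_i}$.

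In (iii) we may subtract a constant from the $\rho_i$ so that $\sum_i\delta_i\rho_i=0$ and $|\rho_i|\le2\eta_n$. The sum then equals $\sum_i\delta_i\rho_iX_i$. For $k\ge0$ we have $|\sum_i\delta_i\rho_iY^k_{t_i}|\le C\eta_n$, and the expected number of such $k$ is at most $K+1$. For $k=-1$,
$$EY_t^{-1}=\frac{b'(1-e^{-at})}{a\sqrt V},\qquad|\operatorname{Cov}(Y_s^{-1},Y_t^{-1})|\le\frac CTe^{-a|t-s|}.$$
The constant part of the mean cancels in the sum. Hence $E(\sum_i\delta_i\rho_iY^{-1}_{t_i})^2\le C\eta_n^2$. ∎

Part (i) and Theorem 2.1 imply
$$\hat S_n/S_T\overset p\to1,\qquad\hat S_n^\circ/S_T^\circ\overset p\to1,\qquad\sqrt T(m_n-\bar X_T)=o_p(\Gamma^{1/2}).\tag{3.3}$$
In particular, the ratio of any two of $\hat S_n,\hat S_n^\circ,S_T,S_T^\circ,\Gamma$ is bounded in probability.

#### 3.3.3. Proof of Theorem 3.1

By Lemma 3.3,
$$\psi_v(\xi_i)=\sigma\Delta_iW+\zeta_i+\delta_i(\gamma_v+\rho_i),$$
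where $\zeta_i$ is centred with $E\zeta_i^2=o(\delta_i)$ uniformly in $i$, and $|\rho_i|\le C\Delta v^{-3}\to0$. The term $\gamma_v$ may be large, but it drops out exactly because $\sum_i\delta_i(X_i-m_n)=0$. Lemma 3.4 and (3.3) give
$$G_n(a)=\sigma\int_0^TX_t\,dW_t-\sigma\bar X_TW_T+o_p(\Gamma^{1/2})=O_p(\Gamma^{1/2}).\tag{3.4}$$
Since $\hat S_n^\circ=\sum_i\delta_iX_i(X_i-m_n)$, differentiation yields
$$|G_n'(\theta)-\hat S_n^\circ|\le2Q_n(\theta)+\Delta^{1/2}\hat S_n,\qquad0\le\theta\le\Delta^{-1/2}.\tag{3.5}$$

*Uniqueness.* Each $\xi_i(\theta)$ is monotone in $\theta$. So between two admissible points $Q_n\le\hat S_n^\circ/4$, and there $G_n'\ge\hat S_n^\circ/2-\Delta^{1/2}\hat S_n$. This lower bound is positive with probability tending to one. On that event there is at most one admissible zero.

*Existence.* Fix $h>0$. Uniformly in $i$ and in $|\theta-a|\le h\Gamma^{-1/2}$,
$$|\xi_i(\theta)-\xi_i|\le|\theta-a|\delta_i|X_i|\le h(\Delta\hat S_n/\Gamma)^{1/2}=o_p(v).$$
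Lemma 3.4(iv) and the Cauchy–Schwarz inequality show that $Q_n=o_p(\Gamma)$ uniformly on this interval. With probability tending to one, all its points are therefore admissible. By (3.5), $G_n'=\hat S_n^\circ(1+o_p(1))$ uniformly on it.

By (3.4), the interval contains a zero with probability arbitrarily close to one when $h$ and $n$ are large. Consequently
$$\bar a_n^\circ-a=-G_n(a)/\hat S_n^\circ+o_p(\Gamma^{-1/2})=\hat a_T^\circ-a+o_p(\Gamma^{-1/2}).$$
All assertions now follow from Theorem 2.1. ∎

## 4. Discrete observations: Symmetric small jumps

When $L$ has finite variance and nonzero mean, $\hat a_T$ is strictly more accurate than $\hat a_T^\circ$. To match it we need information about the location of the noise.

**Assumption 4.1.** We say that $L\in\mathcal M_r$, for $r>0$, if $\sigma>0$, the measure $\mu$ is symmetric on $(-r,r)$, and the drift relative to the truncation $\mathbf 1_{\{|x|<r\}}$ is zero. In this case
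$$\operatorname{Im}\Psi(u)=\int_{|x|\ge r}\sin(ux)\,\mu(dx).\tag{4.1}$$

**Remark 4.2.** The hypotheses of [11, Theorem 4.6] imply $L\in\mathcal M_r$ for some $r$. Let $M$ be the compensated sum of the jumps of size at most one. In [11] it is assumed that $b=0$ and that $E[\Delta_iM\mathbf 1_{\{|\Delta_iM|\le\varepsilon\}}]=0$ for all $\varepsilon\le\eta$ and all large $n$. We may take $\eta\le1$.

It follows that $Ef(\Delta_iM)=0$ for every odd $f\in C_c^\infty(-\eta,\eta)$. Dividing by $\delta_i$ and letting $n\to\infty$ gives $\int_{|x|\le1}(f(x)-f'(0)x)\mu(dx)=0$. Thus $\mu$ is symmetric on $(-\eta,\eta)$ and $\int_{\eta\le|x|\le1}x\,\mu(dx)=0$. Hence $L\in\mathcal M_\eta$.

### 4.1. Estimator and observation scheme

Put $\ell=\log T_n$. The tuning parameters are a constant $\kappa\in(0,\pi^2/4)$ and radii $r_n\in[\ell^{-1/4},r]$. Fix $\varepsilon\in(0,1/3]$ with $(1+3\varepsilon)^2\kappa\le\pi^2/4$.

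We first discard observations, keeping $0$ and $T_n$, so that all steps lie in $[\ell^{-2},\Delta_n+2\ell^{-2}]$. This does not affect condition (4.3) below. From now on all notation, including $\bar a_n^\circ$, refers to the thinned grid. In particular $n\le T\ell^2$.

For $N>0$ define $\lambda_1<\lambda_2<\cdots$ and an entire function $\Pi_N$ by
$$\varrho(t)=\frac t{\pi^2}\log\Big|\frac{1+t}{1-t}\Big|,\qquad N\int_0^{\lambda_j}\varrho(t)\,dt=j,\qquad\Pi_N(z)=\prod_{j\ge1}\Big(1-\frac{z^2}{\lambda_j^2}\Big).$$
Set
$$N=(1+2\varepsilon)\ell,\qquad U=\frac{2(1+3\varepsilon)\ell}{\pi r_n},\qquad H(u)=\Pi_N(u/U),\qquad w=r_n\ell^{-1/4}.$$
Let $k(u)=\frac2\pi\int_0^\infty\psi_w(x)\sin(ux)\,dx$. Then $\psi_w(x)=\int_0^\infty k(u)\sin(ux)\,du$, and $k(u)=w^2k_1(wu)$ for a fixed Schwartz function $k_1$.

For each $u\in[0,U]$, cut $(0,\Delta]$ into
$$M(u)=\big\lceil T^{(1-u^2/U^2)/3+\varepsilon/4}\big\rceil$$
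intervals of equal length. Group the indices $i$ according to the interval that contains $\delta_i$, and let $\mathcal I(u)$ be the family of nonempty groups. If all steps are equal there is only one group. For $I\in\mathcal I(u)$ put
$$\hat\phi_I(u)=\frac1{|I|}\sum_{i\in I}\exp\big(\mathrm iu\,\xi_i(\bar a_n^\circ)\big).$$
With $\operatorname{Arg}$ the principal argument and $\operatorname{Arg}0=0$, we define
$$B_n=\int_0^Uk(u)H(u)\sum_{I\in\mathcal I(u)}|I|\operatorname{Arg}\hat\phi_I(u)\,du,\qquad\bar a_n=\bar a_n^\circ-\frac{m_nB_n}{\hat S_n}.\tag{4.2}$$

### 4.2. Asymptotic normality and efficiency

**Theorem 4.3.** *Let $a>0$ and $L\in\mathcal M_r$. Consider any grid with $T_n\to\infty$ and*
$$\limsup_n\frac{\sigma^2\Delta_n\log T_n}{r_n^2}<\kappa.\tag{4.3}$$
*Then*
$$S_{T_n}^{1/2}(\bar a_n-\hat a_{T_n})\overset p\to0\qquad\text{and}\qquad\hat S_n^{1/2}(\bar a_n-a)\overset{\mathcal D}\to N(0,\sigma^2).$$
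*If $EL_1^2<\infty$, then $\sqrt{T_n}(\bar a_n-a)\overset{\mathcal D}\to N(0,\sigma^2/E[X_\infty^2])$, and $\bar a_n$ is asymptotically efficient.*

**Remark 4.4.** Taking $r_n=r$ and $\kappa$ close to $\pi^2/4$ covers every grid with $\limsup\sigma^2\Delta_n\log T_n<\pi^2r^2/4$. If $\Delta_n\log T_n\to0$, the choice $r_n=(\Delta_n\ell)^{1/4}\vee\ell^{-1/4}$ works for all $r$ and $\sigma$ at once. This last case already includes all hypotheses of [11, Theorem 4.6].

### 4.3. Proofs

#### 4.3.1. A multiplier

The function $H$ must have exponential type below $r$, so that the large jumps do not contribute. It must also decay faster than the characteristic function of an innovation, until it reaches the noise level $T^{-1/2}$. The constant $\pi^2/4$ comes from these two requirements.

**Lemma 4.5.** *The function $\Pi_N$ has exponential type at most $2N/\pi$. If $u$ is real and $Nu^2\le2$, then $0\le1-\Pi_N(u)\le Nu^2/2$. For each $\varepsilon'>0$ and all large $N$,*
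$$|\Pi_N(u)|\le(1\vee|u|)\exp\big(-(1-\varepsilon')N(u^2\wedge1)/2\big),\qquad u\in\mathbb R.$$

*Proof.* We have $\varrho(t)\sim2t^2/\pi^2$ at zero and $\varrho(t)\to2/\pi^2$ at infinity. Hence $\lambda_1\asymp N^{-1/3}$, and $\lambda_j\sim\pi^2j/(2N)$ as $j\to\infty$. Comparison with the product for $\sinh$ gives the type.

A series expansion gives $\int_0^\infty\varrho(t)t^{-2}dt=1/2$. By monotonicity of $t^{-2}$,
$$N\int_{\lambda_1}^\infty\frac{\varrho(t)}{t^2}dt\le\sum_j\lambda_j^{-2}\le\frac N2.$$
This proves the second claim. It also proves the third for $|u|\le\lambda_1$, where $0\le\Pi_N(u)\le\exp(-u^2\sum_j\lambda_j^{-2})$.

Now let $u>\lambda_1$ and put $l(t)=\log|1-u^2/t^2|$. The Hilbert transforms of $t\mathbf 1_{\{|t|<1\}}$ and $\operatorname{sgn}(t)\mathbf 1_{\{|t|<u\}}$ are $\pi\varrho-2/\pi$ and $-l/\pi$, respectively. The Hilbert transform is an isometry of $L^2(\mathbb R)$, and $\int l\,dt=0$. Therefore
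$$\int_0^\infty l(t)\varrho(t)\,dt=-\frac{u^2\wedge1}2.$$

We may assume $\lambda_p<u<\lambda_{p+1}$ for some $p$. The function $l$ decreases on $(0,u)$ and increases on $(u,\infty)$. For $j\le p$, bound $l(\lambda_j)$ by $N\int_{\lambda_{j-1}}^{\lambda_j}l\varrho$, with $\lambda_0=0$. For $j>p$, bound it by $N\int_{\lambda_j}^{\lambda_{j+1}}l\varrho$. Summing gives
$$\log|\Pi_N(u)|\le-\frac N2(u^2\wedge1)-N\int_{\lambda_p}^{\lambda_{p+1}}l\varrho\,dt.$$

Here $N\varrho\,dt$ has mass one on $[\lambda_p,\lambda_{p+1}]$, and $-l(t)\le\log(1+u)+\log^+(1/|t-u|)$. Split the integral at $|t-u|=N^{-2}$. On the inner part use the Cauchy–Schwarz inequality and the uniform local square integrability of $\varrho$. This shows that the last term is at most $\log(1+u)+C\log N$. Since $N(u^2\wedge1)\ge cN^{1/3}$, the term $C\log N$ is absorbed for large $N$. ∎

For large $n$, the function $H$ therefore has type at most $r_n(1+2\varepsilon)/(1+3\varepsilon)$, and
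$$|H(tU)|\le(1\vee|t|)\,T^{-(1+\varepsilon)(t^2\wedge1)/2}.\tag{4.4}$$

#### 4.3.2. Recovering the Brownian motion

**Proposition 4.6.** *Under the assumptions of Theorem 4.3,*
$$B_n=\sigma W_T+(\bar a_n^\circ-a)Tm_n+o_p(\sqrt T).$$

*Proof.* Note that $U\le C\ell^{5/4}$, $w/r_n\to0$, $\Delta/w^2\to0$ and $wU\asymp\ell^{3/4}$. Also $\int_0^\infty(1+u)|k(u)|\,du\le C$.

Put $d_i=\xi_i(\bar a_n^\circ)-\xi_i$. Then $d_i=(\bar a_n^\circ-a)\delta_iX_i(1+O_p(\Delta))$ uniformly in $i$. Theorem 3.1 gives
$$\sum_i\frac{d_i^2}{\delta_i}=O_p(1),\qquad\sum_i|d_i|=O_p(\sqrt T),\qquad\sum_id_i=(\bar a_n^\circ-a)Tm_n+o_p(\sqrt T).\tag{4.5}$$

*Step 1: Linearization.* The characteristic function of $\xi_i$ is $e^{z_i(u)}$, where $z_i(u)=\int_0^{\delta_i}\Psi(ue^{-as})ds$. Let $\phi_I$ and $z_I$ be the averages of $e^{z_i}$ and $z_i$ over a group $I$.

Within a group, the $z_i(u)$ differ by at most $\eta(u)=C(1+U^2)\Delta/M(u)$, which tends to zero uniformly in $u$. Expanding around the mean gives $\phi_I=e^{z_I}(1+O(\eta^2))$. By (4.1), $|\operatorname{Im}z_i|\le C\delta_i$ on all of $\mathbb R$. Hence
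$$\operatorname{Arg}\phi_I=\operatorname{Im}z_I+O(\eta^2)=o(1).\tag{4.6}$$
We have $\operatorname{Re}\Psi(u)=-\sigma^2u^2/2+o(u^2)$ at infinity. Moreover $\limsup\sigma^2\Delta U^2/\ell<1$, by (4.3) and the choice of $\varepsilon$. It follows that
$$|\phi_I(tU)|\ge cT^{-t^2/2},\qquad0\le t\le1.\tag{4.7}$$

For $\phi\ne0$ with $|\operatorname{Arg}\phi|\le\pi/2$, and for every $z\in\mathbb C$,
$$|\operatorname{Arg}z-\operatorname{Arg}\phi-\operatorname{Im}(z/\phi)|\le C|z/\phi-1|^2.$$
This is Taylor's formula if $|z/\phi-1|\le1/2$. Otherwise it follows from the boundedness of $\operatorname{Arg}$.

Accordingly, write $B_n=B^{(1)}+B^{(2)}+B^{(3)}$. The terms $B^{(1)}$ and $B^{(2)}$ are obtained from (4.2) by replacing $\operatorname{Arg}\hat\phi_I$ with $\operatorname{Arg}\phi_I$ and $\operatorname{Im}(\hat\phi_I/\phi_I)$, respectively. The term $B^{(3)}$ is the remainder.

*Step 2: The deterministic term.* By (4.4) and (4.6), replacing $\operatorname{Arg}\phi_I$ by $\operatorname{Im}z_I$ changes $B^{(1)}$ by at most
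$$\ell^C\max_{0\le t\le1}T^{1-(1+\varepsilon)t^2/2}M(tU)^{-2}\le\ell^CT^{1/2-\varepsilon}.$$
(After inserting $M$, the exponent is affine in $t^2$, so it suffices to check $t=0$ and $t=1$.) What remains is $\int_0^UkH\sum_i\operatorname{Im}z_i\,du$. By (4.4), extending this integral to $(0,\infty)$ costs $O(T^{(1-\varepsilon)/2})$.

By (4.1), the extended integral equals
$$\sum_i\int_0^{\delta_i}\int_{|x|\ge r}F(e^{-as}x)\,\mu(dx)\,ds,\qquad F(x)=\int_0^\infty k(u)H(u)\sin(ux)\,du.$$
The function $kH$ is odd, entire and rapidly decreasing on $\mathbb R$. For large $n$ its type is at most
$$3w+r_n\frac{1+2\varepsilon}{1+3\varepsilon}<re^{-a\Delta}.$$
By the Paley–Wiener theorem, $F(x)=0$ for $|x|\ge re^{-a\Delta}$. So the extended integral vanishes, and $B^{(1)}=o(\sqrt T)$.

*Step 3: The remainder.* Let $\tilde\phi_I$ be the empirical characteristic function of the true innovations $\xi_i$, $i\in I$. Independence gives $|I|\,E|\tilde\phi_I-\phi_I|^2\le1$. Moreover
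$$\sum_I|I|\,|\hat\phi_I-\tilde\phi_I|^2\le U^2\sum_id_i^2=O_p(U^2).$$
With (4.4) and (4.7) we obtain
$$B^{(3)}=O_p\Big(\ell^C\max_{0\le t\le1}T^{(1-\varepsilon)t^2/2}M(tU)\Big)=O_p(\ell^CT^{1/2-\varepsilon/4}).$$

*Step 4: The linear term.* Let $I(i,u)$ be the group containing $i$. Then $B^{(2)}=\sum_if_i(\xi_i+d_i)$, where
$$f_i(x)=\int_0^Uk(u)H(u)\operatorname{Im}\frac{e^{\mathrm iux}}{\phi_{I(i,u)}(u)}\,du.$$
We have $\sum_iEf_i(\xi_i)=0$ exactly, because $\sum_{i\in I}e^{z_i}/\phi_I=|I|$ is real.

Put $g_i=f_i-\psi_w$. The substitution $u=y/w$ gives
$$\|g_i\|_\infty+\|g_i'\|_\infty\le\int_0^\infty(w+y)|k_1(y)|\,\Big|\mathbf 1_{\{y\le wU\}}\frac{H(y/w)}{\phi_{I(i,y/w)}(y/w)}-1\Big|\,dy.$$
The last factor is bounded, by (4.4) and (4.7). For fixed $y$ it tends to zero uniformly in $i$. Indeed, $\max_j|z_j(y/w)|\le C\Delta(1+y^2/w^2)\to0$, and $H(y/w)\to1$ by Lemma 4.5, since $N/(wU)^2\to0$. Dominated convergence yields $\max_i(\|g_i\|_\infty+\|g_i'\|_\infty)\to0$.

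By Lemma 3.3, the centred variable $\sum_i(f_i(\xi_i)-\sigma\Delta_iW)$ has variance at most
$$2\sum_iE(\psi_w(\xi_i)-\sigma\Delta_iW)^2+o(1)\sum_iE[\xi_i^2\wedge1]=o(T).$$

Finally, (4.5) gives $\max_i|d_i|=O_p(\sqrt\Delta)=o_p(w)$. On the event $\{\max_i|d_i|\le w/2\}$,
$$\Big|\sum_i\big(f_i(\xi_i+d_i)-f_i(\xi_i)-d_i\big)\Big|\le o(1)\sum_i|d_i|+2\sum_i|d_i|\mathbf 1_{\{|\xi_i|>w/2\}}.$$
The last sum is $O_p(\sqrt{T\Delta}/w)$, by (3.1), (4.5) and the Cauchy–Schwarz inequality. Hence $B^{(2)}=\sigma W_T+\sum_id_i+o_p(\sqrt T)$, and (4.5) completes the proof. ∎

*Proof of Theorem 4.3.* By Proposition 4.6 and $Tm_n^2\le\hat S_n$,
$$\hat S_n(\bar a_n-a)=\hat S_n^\circ(\bar a_n^\circ-a)-\sigma m_nW_T+o_p(\Gamma^{1/2}).$$
By Theorem 3.1 and (3.3), the right-hand side equals $-\sigma\int_0^TX_t\,dW_t+o_p(\Gamma^{1/2})$. Theorem 2.1 now gives all assertions. ∎

## 5. Discrete observations: Beyond the threshold

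### 5.1. Loss of efficiency

For $A>r$, let $\mathcal G_A$ be the Banach space of odd continuous functions supported in $\{r\le|x|\le A\}$, with the supremum norm. If $L\in\mathcal M_r$, $g\in\mathcal G_A$ and $\mu+g\,dx\ge0$, let $L^g\in\mathcal M_r$ be the process with the same $\sigma$ and with Lévy measure $\mu+g\,dx$.

**Theorem 5.1.** *Let $t_i=i\Delta_n$, with $\Delta_n\to0$ and*
$$\liminf_n\sigma^2\Delta_n\log T_n>\pi^2r^2/4.$$
*Let $L\in\mathcal M_r$ have finite variance. Suppose that on every bounded interval, $\mu$ dominates a positive multiple of Lebesgue measure. Then there are $A>r$ and $\eta>0$ such that the following holds for $\Theta=(0,\infty)\times\{g\in\mathcal G_A:\|g\|_\infty<\eta\}$.*

*Let $\tilde a_n$ be any estimators such that, for every $(a,g)\in\Theta$, the sequence $\sqrt{T_n}(\tilde a_n-a)$ has a limit law $Q_{a,g}$ under $(a,L^g)$. Then for all $(a,g)$ in a dense $G_\delta$ subset of $\Theta$,*
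$$Q_{a,g}=N(0,\sigma^2/\operatorname{Var}X_\infty)*Q'_{a,g}$$
*for some law $Q'_{a,g}$. In particular, if $EL_1\ne0$, no estimator has the limit $N(0,\sigma^2/E[X_\infty^2])$ at every point of $\Theta$.*

Beyond the threshold, Assumption 4.1 thus brings no gain over the estimator $\bar a_n^\circ$ of Section 3.

**Example 5.2.** Let $L$ be Brownian motion plus a compound Poisson process. Suppose the jump density is positive, continuous, symmetric on $[-1,1]$, and has nonzero mean and finite moments of all orders. Theorem 5.1 applies with $r=1$, and all $L^g$ satisfy the conditions that [11] imposes on the noise. So the obstruction is caused neither by heavy tails nor by high jump activity.

### 5.2. Proofs

Dividing $X$ by $r$, we may assume $r=1$.

#### 5.2.1. Imitating a drift by large jumps

**Lemma 5.3.** *For every $\kappa>\pi^2/4$ there are $A>1$ and $c>0$ with the following property. For all large integers $N$ there is $g_N\in\mathcal G_A$ with $\|g_N\|_\infty\le e^{\kappa N/2}$ such that $D_N(u)=u-\int\sin(ux)g_N(x)\,dx$ satisfies*
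$$|D_N(u)|\le(1+u^2)\exp\Big(\frac{u^2}{2N}-cN\Big),\qquad u\in\mathbb R.$$

*Proof.* Fix $\kappa'\in(\pi^2/4,\kappa)$ and put $\Omega(t)=(t^2\wedge\kappa')/2$. Then $\pi^{-1}\int\Omega(t)t^{-2}dt=2\sqrt{\kappa'}/\pi>1$. Hence there is $y>0$ with
$$\frac1\pi\int\frac{y\,\Omega(t)}{t^2+y^2}\,dt>y.\tag{5.1}$$

For $\theta>0$, let $h$ be harmonic in the unit disc with boundary values $h(e^{\mathrm is})=\Omega(s/\theta)$, $|s|\le\pi$. The function $h(e^{\mathrm i\theta z})$ is bounded and harmonic in the upper half-plane. Its boundary values are at most $\Omega$, and they converge to $\Omega$ as $\theta\to0$. By (5.1) and the Poisson formula, we can fix $\theta$ such that $h(\rho)>y$, where $\rho=e^{-\theta y}$.

On $[0,\pi]$ the boundary function of $h$ increases and the Poisson kernel decreases, and both are even. Therefore $\min_{|z|=\rho}h(z)=h(\rho)$. Choose $\varepsilon>0$ with $h(\rho)\ge y+4\varepsilon$ and $\kappa'+6\varepsilon\le\kappa$.

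There is a real polynomial $P$ with $|\log|P|-h|\le\varepsilon$ on the closed disc. To obtain it, let $\tilde h$ be analytic with real part $h$ and $\tilde h(0)\in\mathbb R$. Then take a Taylor polynomial of high degree of $\exp\tilde h(sz)$, with $s<1$ close to one.

Let $m=\lceil N/\theta\rceil$, and let $q$ be the Taylor polynomial of $P^{-N}$ of degree $m-1$. Cauchy's estimate on $|z|=\rho$ bounds each coefficient of $q$ by $e^{yN}e^{-(y+3\varepsilon)N}=e^{-3\varepsilon N}$. We have
$$P(z)^Nq(z)=1-\sum_{j=m}^{m-1+N\deg P}c_jz^j.$$
For large $N$ and all real $t$, it follows that
$$\Big|1-\sum_jc_je^{\mathrm ij\theta t}\Big|\le m\,e^{N\Omega(t)-2\varepsilon N}\le e^{N\Omega(t)-\varepsilon N}.$$
In particular $|c_j|\le e^{\kappa'N/2}$.

Let $\chi$ be a smooth probability density supported in $[0,e^{-\varepsilon N}]$, with $\|\chi'\|_\infty\le Ce^{2\varepsilon N}$. Put $f(x)=\sum_jc_j\chi(x-j\theta/N)$. Then $f$ is supported in $[1,A]$, where $A=2+\theta\deg P$, and $\|f'\|_\infty\le e^{\kappa N/2}$ for large $N$. Taking $t=u/N$ above gives
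$$\Big|1-\int e^{\mathrm iux}f(x)\,dx\Big|\le e^{-\varepsilon N}\big(|u|+e^{u^2/(2N)}\big).$$
Set $g_N(x)=-\frac12\operatorname{sgn}(x)f'(|x|)$. Integration by parts gives $D_N(u)=u\big(1-\int\cos(ux)f(x)\,dx\big)$. This proves the lemma with $c=\varepsilon/2$. ∎

Choose $\kappa>\pi^2/4$ and $\zeta>1$ with $\zeta\kappa<\liminf\sigma^2\Delta_n\log T_n$. Take $A$ from Lemma 5.3 and put $N=\lceil\zeta/(\sigma^2\Delta_n)\rceil$. Then
$$\|g_N\|_\infty/\sqrt{T_n}\to0.\tag{5.2}$$

**Proposition 5.4.** *Let $L$ be as in Theorem 5.1, let $a_n\to a>0$, and let $b_n=O(T_n^{-1/2})$. The total variation distance between the laws of the sample under $(a_n,(L_t+b_nt)_t)$ and under $(a_n,L^{b_ng_N})$ tends to zero.*

*Proof.* We connect the two noises by the exponents
$$\Psi_s(u)=\Psi(u)+\mathrm ib_nu-\mathrm isb_nD_N(u),\qquad0\le s\le1.$$
Their Lévy measures are $\mu+sb_ng_N\,dx$, which by (5.2) are at least $\mu/2$ for large $n$.

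The corresponding innovation density is $p_s=\varphi*\pi_s$. Here $\pi_s$ is the law of the non-Gaussian part, and $\varphi$ is the centred Gaussian density with variance $\tau=\sigma^2\int_0^\Delta e^{-2a_nt}dt$. Note that $N\tau\to\zeta>1$.

Fourier inversion gives $\partial_sp_s=b_n\,\mathcal E*\pi_s$, where $\mathcal E$ has Fourier transform
$$-\mathrm ie^{-\tau u^2/2}\int_0^\Delta D_N(ue^{-a_nt})\,dt.$$
Lemma 5.3 implies $\|\mathcal E\|_\infty\le e^{-cN/2}$ for large $n$. We can also write $\mathcal E=d\varphi'+\tilde g*\varphi$, where $0\le d\le\Delta$, $\operatorname{supp}\tilde g\subset[-A,A]$ and $\|\tilde g\|_1\le Ce^{\kappa N/2}$. Therefore
$$|\mathcal E(x)|\le Ce^{\kappa N/2}\varphi(|x|-A),\qquad|x|\ge2A.$$

Let $\nu$ be the uniform law on $[-B,B]$, where $B\ge2A$ is fixed. For large $n$, we have $\varphi*\nu\ge1/(8B)$ on $[-B,B]$, and $\varphi*\nu(x)\ge\frac14\varphi(|x|-A)$ outside this interval. If $B$ is large enough, it follows that
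$$\int\frac{\mathcal E^2}{\varphi*\nu}\le Ce^{-cN}+C\exp\Big(\kappa N-\frac{(B-A)^2}{2\tau}\Big)\le Ce^{-cN}.\tag{5.3}$$

By the assumption on $\mu$, each $\pi_s$ has a compound Poisson factor $\sum_j\alpha_j\nu^{*j}$, where $\alpha_j=e^{-\lambda}\lambda^j/j!$ and $\lambda=c_B\Delta$ for some $c_B>0$. By the Cauchy–Schwarz inequality, $\int f_1^2/f_2$ does not increase when $f_1$ and $f_2>0$ are convolved with the same probability law. This functional is also subadditive in the pair $(f_1,f_2)$.

Remove the other factor of $\pi_s$, and pair the $j$th term of the numerator with the $(j+1)$st term of the denominator. This gives
$$\int\frac{(\partial_sp_s)^2}{p_s}\le b_n^2\sum_j\frac{\alpha_j^2}{\alpha_{j+1}}\int\frac{\mathcal E^2}{\varphi*\nu}=b_n^2\,\frac{1+\lambda}\lambda\int\frac{\mathcal E^2}{\varphi*\nu}.$$
Since $n=T/\Delta$ and $N\asymp1/\Delta$, the bound (5.3) yields
$$n\int(\sqrt{p_1}-\sqrt{p_0})^2\le\frac n4\int_0^1\int\frac{(\partial_sp_s)^2}{p_s}\,dx\,ds\le C\Delta^{-2}e^{-cN}\to0.$$
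Hence the two joint laws of the $n$ innovations merge in total variation. In both models the sample is the same function of $X_0$ and the innovations. ∎

#### 5.2.2. Proof of Theorem 5.1

Choose $\eta$ so that $\mu\ge2\eta\,dx$ on $[-A,A]$. Then every $L^g$ with $\|g\|_\infty<\eta$ satisfies the assumptions of Proposition 5.4. The set $\Theta$ is open in a Banach space, so it is a Baire space.

For $\vartheta=(a,g)$, let $\Phi_n(\vartheta)$ be the law of $\sqrt{T_n}(\tilde a_n-a)$. By Fourier inversion, the innovation density is jointly continuous in its argument and in $\vartheta$. By Scheffé's lemma, each $\Phi_n$ is then continuous for the Prokhorov metric $d_P$. The sets
$$E_{j,m}=\{\vartheta:d_P(\Phi_p(\vartheta),\Phi_q(\vartheta))\le1/j\text{ for all }p,q\ge m\}$$
are closed, and for each $j$ they cover $\Theta$. By Baire's theorem, $\Theta_0=\bigcap_j\bigcup_m\operatorname{int}E_{j,m}$ is a dense $G_\delta$.

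Let $\vartheta\in\Theta_0$ and $\vartheta_n\to\vartheta$. For each $j$ there is $m$ such that, for large $n$,
$$d_P(\Phi_n(\vartheta_n),Q_\vartheta)\le2/j+d_P(\Phi_m(\vartheta_n),\Phi_m(\vartheta)).$$
Hence $\Phi_n(\vartheta_n)\to Q_\vartheta$.

Now fix $(a,g)\in\Theta_0$ and $h\in\mathbb R$. Put $z=EL_1^g/a=EX_\infty$, $a_n=a+hT_n^{-1/2}$ and $b_n=hzT_n^{-1/2}$. By (5.2), $(a_n,g+b_ng_N)\to(a,g)$. So $\sqrt{T_n}(\tilde a_n-a_n)$ converges in law to $Q_{a,g}$ along these parameters.

By Proposition 5.4, the same convergence holds under $(a_n,(L^g_t+b_nt)_t)$. By Theorem 2.1(ii), the continuous records of this last family are locally asymptotically normal with information $\operatorname{Var}X_\infty/\sigma^2$. The convolution theorem gives the stated form of $Q_{a,g}$.

Finally, suppose $EL_1\ne0$. Then $\{(a,g)\in\Theta:EL_1^g\ne0\}$ is open and nonempty, so it meets $\Theta_0$. At such a point $\sigma^2/\operatorname{Var}X_\infty>\sigma^2/E[X_\infty^2]$, which excludes the limit $N(0,\sigma^2/E[X_\infty^2])$. ∎
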